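\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sing}{\operatorname{Sing}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Global well-posedness and free boundary regularity for the hysteresis-type problem with noisy thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation with a non-ideal relay in the source term, in any space dimension $n$ and without any transversality assumption. This problem is ill-posed in general. We prove that it becomes globally well-posed when both thresholds are shifted by a Brownian path that is constant in space and has arbitrarily small intensity. For almost every path there is a strong solution, and it is unique among all weak solutions. Its dependence on the data is Lipschitz in the mean. The same holds for reaction-diffusion systems, including the Hoppensteadt--J\"ager model.

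For the scalar equation we also describe the free boundary created by the evolution, including its vertical part. Almost surely it has finite $\mathcal{H}^n$-measure. At every moment outside a closed set of dimension at most $1/2$, it is a $C^{1,\kappa}$-hypersurface up to a closed singular set of dimension at most $n-2$, and the solution has the optimal regularity $W^{2,1}_\infty$ across this hypersurface. The bound $n-2$ is attained.
\end{abstract}

\section{Introduction.}

This paper is concerned with the parabolic problem
\begin{equation}\label{main}
\begin{gathered}
\Delta u-\partial_t u=h[u+g]\quad\text{in}\quad Q=\U\times\,]0,T],\\
u(\cdot,0)=\varphi,\qquad \partial_\nu u=0\quad\text{on}\quad\partial\U\times\,]0,T].
\end{gathered}
\end{equation}
Here $\U\subset\R^n$, $n\ge1$, is a bounded smooth domain, $T>0$ is arbitrary, $g=g(t)$ is a continuous function of time alone, and $h$ is the non-ideal relay. The classical problem corresponds to $g=0$.

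The relay is determined by two thresholds $\alpha<\beta$ and an initial state $h_0\in\{\pm1\}$. Let $y\in C[0,T]$. If $\alpha<y<\beta$ on $[0,t]$, then $h[y](t)=h_0$. Otherwise, let $\hat t$ be the last moment in $[0,t]$ at which $y\notin\,]\alpha,\beta[$. Then
$$
h[y](t)=\begin{cases}\phantom{-}1,&\text{if } y(\hat t\,)\ge\beta,\\ -1,&\text{if } y(\hat t\,)\le\alpha.\end{cases}
$$
In (\ref{main}) this rule is applied at every $x\in\U$ separately, with a prescribed initial state $h_0(x)$. Thus $g$ moves the thresholds for $u$ to $\alpha-g(t)$ and $\beta-g(t)$. Equivalently, $u+g$ solves the classical equation with fixed thresholds and the additional source $dg/dt$.

A \emph{strong solution} is a function $u\in W^{2,1}_q(Q)$, $q>n+2$, that satisfies (\ref{main}). The set on which $h[u+g]$ is discontinuous is the \emph{free boundary}.

\medskip
Equations of this kind were proposed by Hoppensteadt and J\"ager to explain patterns in bacterial colonies \cite{HJ80}, \cite{HJP84}. For the general theory of hysteresis see \cite{KP89} and \cite{V94}. Two approaches to the case $g=0$ have been developed.

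The first one relaxes the relay. Alt \cite{Al85} and Visintin \cite{V86} obtained global weak solutions in which the output may take any value in $[-1,1]$. Such solutions need not be unique. For instance, after the spatially constant solution $u=\beta+t-t_0$ has reached $\beta$, it can be continued as $\beta-c(t-t_0)$ with any $c\in[0,1]$.

The second one keeps the relay and assumes transversality, which requires the spatial gradient to be nonzero where switching takes place. For $n=1$ existence, uniqueness and continuous dependence were proved in \cite{GST13} and \cite{GT12}, and for systems in \cite{GT14}. Local results for $n\ge2$ are due to Curran \cite{Cu14}; see the survey \cite{CGT16}. These theorems apply only as long as transversality persists. When it fails, lattice approximations develop a microstructure called rattling \cite{GT18}, and a solution with an interface curve may not exist \cite{ATU24}.

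The regularity theory was started by Apushkinskaya and Uraltseva \cite{AU15a}. They bounded $\partial_tu$ and $D^2u$ for strong solutions in terms of the distance to the vertical part $\Gamma_v$ of the free boundary, that is, the part which is at rest. Their survey \cite{AU15b} raises the questions of well-posedness in several dimensions, of solvability without transversality, and of the regularity of the free boundary. For $n=1$ and transversal data, H\"older and Lipschitz continuity of the interface were proved in \cite{ATU24}.

\medskip
We answer these three questions for a typical small perturbation $g$, namely for almost every path of a Brownian motion of any fixed intensity $\sigma>0$. Theorem~\ref{thm-wp} gives global existence of a strong solution, uniqueness among all weak solutions, and stability. It holds in every dimension and for systems, and it needs neither transversality nor a sign condition on the feedback. Theorem~\ref{thm-fb} gives a measure estimate and partial regularity for the free boundary. At almost every moment the whole free boundary turns out to be vertical, so the regularity theory has to be carried out on $\Gamma_v$ itself.

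The reason for well-posedness is as follows. The relay is discontinuous because an input can stop just short of a threshold and turn back. A Brownian path that has come within $\varepsilon$ of a level fails to reach it in time $s$ with probability $O(\varepsilon/\sqrt s)$. The feedback through the heat equation is too regular in time to change this estimate. We deduce that the relay is a Lipschitz operator in the mean. The argument works at each $x$ separately, which is why no spatial nondegeneracy is needed.

The example above shows that Theorem~\ref{thm-wp} is false for $\sigma=0$. Our constants are not uniform as $\sigma\to0$, and the exceptional set of paths depends on the data. We prove no new uniqueness result for the unperturbed equation.

Restoration of uniqueness by noise goes back to Zvonkin \cite{Zv74} and Veretennikov \cite{Ve80}, and uniqueness for almost every individual path to Davie \cite{Da07}. For the one-dimensional heat equation with space-time white noise see \cite{GP93} and \cite{BM19}. In these works the drift has no memory and the noise acts in all directions of the state space. In (\ref{main}) a single scalar noise has to control a continuum of relays with memory. Adding an oscillating signal to the input of a relay is also a classical device in control theory, known as dither \cite{ZS76}. The probabilistic tools that we borrow are credited where they are used.

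\medskip
Section~2 contains the notation and the statements of the two theorems. The Lipschitz estimate for the relay is proved in Section~3 and is applied to well-posedness in Section~4. In Section~5 we estimate the size of the free boundary and of the set of switching moments. Section~6 bounds the dimension of the singular set, and Section~7 establishes regularity outside it. Auxiliary facts are collected in Section~8.

\section{Notation and Preliminaries.}

We use the following notation:

\noindent $B_r(x)$ is the open ball in $\R^n$ with center $x$ and radius $r$;

\noindent $Du$ and $D^2u$ are the spatial gradient and Hessian;

\noindent $\|\cdot\|_{p}$ is the norm in $L^p(0,T)$, and $\|\cdot\|_{p,Q}$ is the norm in $L^p(Q)$;

\noindent $W^{2,1}_q(Q)$ is the space of functions with $u,Du,D^2u,\partial_tu\in L^q(Q)$;

\noindent $\mathcal{H}^k$ and $\dim$ are the Euclidean Hausdorff measure and dimension;

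\noindent $S(t)$ is the Neumann heat semigroup in $\U$, and $G(x,\xi,t)$ is its kernel.

\smallskip
For $d\ge0$ we put
$$
\G_df(\cdot,t)=\int_0^tS(d(t-s))f(\cdot,s)\,ds,
$$
where $S(0)$ is the identity. A \emph{rational interval} is a nondegenerate closed subinterval of $]0,T[$ with rational endpoints.

From now on $g$ is a Brownian motion on $[0,\infty[$ with $g(0)=0$ and $\E g(t)^2=\sigma^2t$, where $\sigma>0$. Its augmented filtration is denoted by $(\F_t)$. We use the strong Markov property, the reflection principle, optional stopping and Girsanov's theorem as presented in \cite{KS91}. The initial state $h_0:\U\to\{\pm1\}$ is an arbitrary Borel function. All data other than $g$ are nonrandom, and the constants $C$, $c$ may depend on them, including $T$ and $\sigma$.

By definition, $h[y](t)=1$ if and only if $y>\alpha$ on some interval $[s,t]$ such that either $y(s)\ge\beta$, or $s=0$ and $h_0=1$. This gives the well-known monotonicity of the relay:
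\begin{equation}\label{monotone}
y_1\le y_2\ \text{ on }[0,T]\quad\Longrightarrow\quad h[y_1]\le h[y_2]\ \text{ on }[0,T].
\end{equation}
The function $h[y]$ is right-continuous and has finitely many jumps.

\medskip
We prove well-posedness for the system
\begin{equation}\label{system}
\partial_tu_i-d_i\Delta u_i=F_i(u,w),\quad i=1,\dots,m,\qquad w=h[\psi(u)+g],
\end{equation}
with $u(\cdot,0)=\varphi$ and with the Neumann condition for the diffusing components. In $\R^m$ we use the norm $|v|=\max_i|v_i|$. Our assumptions are:
\begin{itemize}
\item $d_i\ge0$, the map $F:\R^m\times[-1,1]\to\R^m$ is bounded and Lipschitz, and $\psi:\R^m\to\R$ is Lipschitz;
\item if $d_i>0$, then $\varphi_i\in C^2(\overline\U)$ and $\partial_\nu\varphi_i=0$ on $\partial\U$;
\item if $d_i=0$, then $\varphi_i$ is a bounded Borel function.
\end{itemize}
We denote by $M$ a bound for $|F|$ and by $L$ a Lipschitz constant for $F$ and $\psi$. Problem (\ref{main}) is the case $m=d_1=1$, $F=-w$, $\psi(u)=u$.

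Let a path $g$ and a number $\eta\ge0$ be fixed. Consider a pair $(v,w)$ of bounded Borel functions such that $|w|\le1$ and $v$ is continuous in $t$. We call it an \emph{$\eta$-solution} if, for some Borel function $\tilde\varphi$ with $|\tilde\varphi-\varphi|\le\eta$,
\begin{equation}\label{mild}
v_i=S(d_it)\tilde\varphi_i+\G_{d_i}F_i(v,w)\quad\text{for a.e. }x\text{ and all }t,
\end{equation}
and if, for every $\varepsilon>\eta$,
\begin{equation}\label{inclusion}
h[\psi(v)+g-\varepsilon]\le w\le h[\psi(v)+g+\varepsilon]\quad\text{a.e. in }Q.
\end{equation}
A $0$-solution is called a \emph{weak solution}. It is \emph{strong} if $w=h[\psi(v)+g]$. By Fact~\ref{linear}, the diffusing components of a weak solution belong to $W^{2,1}_q(Q)$ for all $q<\infty$. Hence for (\ref{main}) this notion of strong solution agrees with the one in the Introduction.

\begin{remark}
These definitions refer to one path $g$ and require no adaptedness. Weak solutions include those defined through the completed relay of \cite{V86}. Indeed, the output $w$ of the completed relay with input $y$ equals $-1$ where $y<\alpha$ and does not increase while $y<\beta$. Therefore $h[y+\varepsilon](t)=-1$ forces $w(t)=-1$, and the other inequality in (\ref{inclusion}) is symmetric. For $\eta>0$ the definition also covers the solutions obtained by changing $\varphi$, and either $g$ or the thresholds, by at most $\eta$.
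\end{remark}

Our first result is the following.

\begin{thm}\label{thm-wp}
For almost every path $g$, problem (\ref{system}), and in particular problem (\ref{main}), has a strong solution $u$ in $Q$ and has no other weak solution. This solution is adapted to $(\F_t)$.

Moreover, for each $\eta>0$ there is a random variable $Z_\eta$ with $\E Z_\eta\le C\eta$ such that, almost surely, every $\eta$-solution $(v,w)$ satisfies
\begin{equation}\label{stability}
\int_\U\sup_{0\le t\le T}|v-u|\,dx+\big\|w-h[\psi(u)+g]\big\|_{1,Q}\le Z_\eta .
\end{equation}
The constant $C$ does not depend on $\eta$.
\end{thm}

\begin{proof}
See Lemmas~\ref{existence} and \ref{uniqueness}.
\end{proof}

\begin{remark}
The Hoppensteadt--J\"ager model with a constant growth rate (see \cite{GT14}) has $m=3$, $d_3=0$ and $F=\frac12(1+w)u_3\,(-a_1,-a_2,a)$. For $\eta\le1$ all its $\eta$-solutions are a priori bounded in $Q$, so $F$ may be truncated. The relay is switched by two disjoint closed sets in the $(u_1,u_2)$-plane. On bounded sets such a rule has the form $h[\psi(u)]$ with $\beta=-\alpha=1$ and $\psi=(\rho_--\rho_+)/(\rho_-+\rho_+)$, where $\rho_\pm$ are the distances to the two sets. Thus Theorem~\ref{thm-wp} applies to this model in any dimension.
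\end{remark}

Now let $u$ be the solution of the scalar problem (\ref{main}). We write $y=u+g$ and $h(x,t)=h[y(x,\cdot)](t)$. This function is defined at every point of $Q$. We introduce the following sets:

\smallskip
\noindent $\Gamma\subset Q$ is the set of discontinuity of $h$, that is, the free boundary;

\noindent $\Gamma(t)\subset\U$ is the set of discontinuity of $h(\cdot,t)$;

\noindent $\V\subset\U$ is the open set on which $h_0$ is locally constant;

\noindent $\mathcal S$ is the closure of the set of moments at which $h(x,\cdot)$ jumps for some $x\in\U$.

\smallskip
The initial interface $\U\setminus\V$ can be arbitrarily irregular, and it persists until the input reaches a threshold. It therefore has to be excluded from regularity statements. Near a moment $t\notin\mathcal S$ the set $\Gamma$ is the cylinder over $\Gamma(t)$, so it belongs to the vertical part $\Gamma_v$.

A point $x\in\Gamma(t)$ is \emph{regular} if there are a moment $s<t$ and a neighborhood of $x$ in which $Du(\cdot,s)\ne0$ and either
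$$
\{h(\cdot,t)=1\}=\{y(\cdot,s)\ge\beta\}\qquad\text{or}\qquad\{h(\cdot,t)=-1\}=\{y(\cdot,s)\le\alpha\}.
$$
Near such a point, $\Gamma(t)$ is a hypersurface of class $C^{1,\kappa}$ for all $\kappa<1$, by Fact~\ref{linear} and the implicit function theorem. The remaining points of $\Gamma(t)\cap\V$ form the set $\Sing(t)$, which is closed in $\V$.

\begin{thm}\label{thm-fb}
Almost surely, the solution of (\ref{main}) has the following properties.
\begin{itemize}
\item[(a)] $\mathcal H^n\big(\Gamma\cap(\V\times\,]0,T[)\big)\le Z$, where $Z$ is a random variable with $\E Z\le C$.
\item[(b)] $\dim\mathcal S\le1/2$.
\item[(c)] For every $t\in\,]0,T[\,\setminus\mathcal S$ we have $\dim\Sing(t)\le n-2$ if $n\ge2$, and $\Sing(t)=\emptyset$ if $n=1$.
\item[(d)] For every $t\in\,]0,T[\,\setminus\mathcal S$ and every $x\in\V\setminus\Sing(t)$, the derivatives $\partial_tu$ and $D^2u$ are bounded in a neighborhood of $(x,t)$.
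\end{itemize}
\end{thm}

\begin{proof}
The four statements follow from Lemmas~\ref{measure}, \ref{moments}, \ref{structure} and \ref{optimal}, respectively.
\end{proof}

The bound in (c) cannot be improved; see Remark~\ref{sharp}.

\section{Lipschitz Estimate for the Relay}

A process $y$ on $[0,T]$ is called \emph{$K$-admissible} if $y=z+g$, where $z$ is adapted and
$$
|z(t)-z(s)|\le K|t-s|^{3/4}
$$
with a nonrandom constant $K$. The \emph{arrivals of $y$ at $\beta$} are the stopping times $\tau_j$ defined by
\begin{gather*}
\tau_1=\inf\{t\ge0:y(t)\ge\beta\},\qquad\tau_j'=\inf\{t\ge\tau_j:y(t)\le\alpha\},\\
\tau_{j+1}=\inf\{t\ge\tau_j':y(t)\ge\beta\}.
\end{gather*}
Here $t\le T$ and $\inf\emptyset=\infty$. The arrivals at $\alpha$ are defined symmetrically.

\begin{lemma}\label{arrivals}
Let $y$ be $K$-admissible, and let $\tau_j$ be its arrivals at one of the thresholds. Then every nonnegative continuous adapted process $f$ satisfies
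$$
\E\sum_{j:\,\tau_j\le T}f(\tau_j)\le C(K)\,\E\sup_{[0,T]}f .
$$
In particular, the expected number of jumps of $h[y]$ is at most $C(K)$.
\end{lemma}

\begin{proof}
Choose $s_0>0$ with $Ks_0^{3/4}\le(\beta-\alpha)/2$. Let $A_j$ be the event that $\tau_j\le T$ and
$$
|g(\tau_j+s)-g(\tau_j)|<(\beta-\alpha)/2\quad\text{for all }s\in[0,s_0].
$$
By the strong Markov property, $\PP(A_j\,|\,\F_{\tau_j})=p\,\mathbf 1_{\{\tau_j\le T\}}$ with a constant $p>0$. On $A_j$ the input cannot reach the other threshold within time $s_0$, so $\tau_{j+1}>\tau_j+s_0$. Hence at most $1+T/s_0$ of the events $A_j$ occur. For $N_i=\#\{j\ge i:\tau_j\le T\}$ this gives
\begin{equation}\label{count}
p\,\E[N_i\,|\,\F_{\tau_i}]=\E\Big[\sum_{j\ge i}\mathbf 1_{A_j}\,\Big|\,\F_{\tau_i}\Big]\le1+T/s_0 .
\end{equation}

We now sum by parts, as in the inequalities for increasing processes in \cite{Ga73}. Put $f_0=0$ and $f_j=\sup_{[0,\tau_j\wedge T]}f$. Then
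$$
\sum_{j:\,\tau_j\le T}f(\tau_j)\le\sum_{j:\,\tau_j\le T}f_j=\sum_{i\ge1}(f_i-f_{i-1})N_i .
$$
The differences $f_i-f_{i-1}$ are nonnegative and $\F_{\tau_i}$-measurable, and their sum is at most $\sup f$. Taking expectations and using (\ref{count}), we obtain the first assertion. The second follows because $h[y]$ has at most $2N_1+1$ jumps.
\end{proof}

\begin{lemma}\label{lipschitz}
Let $y_1\le y_2$ be $K$-admissible, and let the two relays have the same initial state. Then for all $\lambda\ge0$
\begin{equation}\label{key}
\E\big\|e^{-\lambda t}\big(h[y_2]-h[y_1]\big)\big\|_{3/2}\le C(K)\,\E\sup_{0\le t\le T}e^{-\lambda t}(y_2-y_1),
\end{equation}
where $C(K)$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Let $\tau_j$ be the arrivals of the upper input $y_2$ at $\beta$. For $\tau_j\le T$ we define the lag of the lower input by
$$
\ell_j=\inf\{s\ge0:y_1(\tau_j+s)\ge\beta\}\wedge(T-\tau_j).
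$$
Symmetrically, let $\hat\tau_j$ be the arrivals of $y_1$ at $\alpha$, and let $\hat\ell_j$ be the corresponding lags of $y_2$.

We claim that the set where $h[y_1]\ne h[y_2]$ is covered by the intervals $[\tau_j,\tau_j+\ell_j]$ and $[\hat\tau_j,\hat\tau_j+\hat\ell_j]$. Let $t$ belong to this set. By (\ref{monotone}), $h[y_1](t)=-1$ and $h[y_2](t)=1$. At least one of the moments $\tau_j$, $\hat\tau_j$ lies in $[0,t]$, since otherwise both relays would still be in the initial state. By symmetry we may assume that the last such moment is some $\tau_j$. Suppose that $y_1(s)\ge\beta$ for some $s\in[\tau_j,t]$. Since $h[y_1](t)=-1$, the input $y_1$ then has an arrival at $\alpha$ in $]s,t]$, contrary to the choice of $\tau_j$. Thus $y_1<\beta$ on $[\tau_j,t]$, and $t\le\tau_j+\ell_j$. This proves the claim. Consequently,
\begin{equation}\label{cover}
\big\|e^{-\lambda t}\big(h[y_2]-h[y_1]\big)\big\|_{3/2}\le2\sum_{\tau_j\le T}e^{-\lambda\tau_j}\ell_j^{\,2/3}+2\sum_{\hat\tau_j\le T}e^{-\lambda\hat\tau_j}\hat\ell_j^{\,2/3}.
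\end{equation}

Put $\delta=y_2-y_1$ and suppose that $\tau_j\le T$. Then $y_1(\tau_j)\ge\beta-\delta(\tau_j)$. If $\ell_j>s$, then $y_1<\beta$ on $[\tau_j,\tau_j+s]$, and therefore
$$
g(\tau_j+s')-g(\tau_j)\le\delta(\tau_j)+K(s')^{3/4}\quad\text{for all }s'\in[0,s].
$$
The left-hand side is a Brownian motion independent of $\F_{\tau_j}$, whereas $\delta(\tau_j)$ is $\F_{\tau_j}$-measurable. By Fact~\ref{survival},
$\PP(\ell_j>s\,|\,\F_{\tau_j})\le C\delta(\tau_j)s^{-1/2}$. Hence
$$
\E\big[\ell_j^{\,2/3}\,\big|\,\F_{\tau_j}\big]=\frac23\int_0^Ts^{-1/3}\,\PP(\ell_j>s\,|\,\F_{\tau_j})\,ds\le C\delta(\tau_j).
$$
The same argument applies to $\hat\ell_j$. We take expectations in (\ref{cover}) and apply Lemma~\ref{arrivals} with $f=e^{-\lambda t}\delta$. This gives (\ref{key}).
\end{proof}

\section{Existence, Uniqueness and Stability}

By a \emph{field} we mean a bounded random function on $\U\times[0,T]$ whose restriction to $\U\times[0,t]$ is, for every $t$, measurable with respect to the product of the Borel $\sigma$-algebra and $\F_t$. The operators $\G_d$ map fields to fields. If a field $v$ is continuous in $t$, then $h[\psi(v)+g]$ is also a field. For fields continuous in $t$ we use the seminorm
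$$
[v]_\lambda=\sup_{x\in\U}\E\sup_{0\le t\le T}e^{-\lambda t}|v(x,t)| .
$$
The supremum over $x$ stands outside the expectation, which matches the pointwise character of (\ref{key}).

\begin{lemma}\label{potential}
For every $d\ge0$, every $\lambda>0$ and every scalar field $f$,
$$
[\G_df]_\lambda\le C(d)\,\lambda^{-1/3}\sup_{\xi\in\U}\E\big\|e^{-\lambda t}f(\xi,\cdot)\big\|_{3/2}.
$$
\end{lemma}

\begin{proof}
For $d=0$ this is H\"older's inequality with exponents $3$ and $3/2$. For $d>0$ we apply the same inequality in time for each fixed $\xi$ and use the Gaussian bound from Fact~\ref{linear}. We get
\begin{equation}\label{conv}
\sup_{t\le T}e^{-\lambda t}|\G_df(x,t)|\le C\int_\U k_\lambda(x-\xi)\,\big\|e^{-\lambda t}f(\xi,\cdot)\big\|_{3/2}\,d\xi,
\end{equation}
where
$$
k_\lambda(x)=\Big(\int_0^\infty e^{-3\lambda t}\,t^{-3n/2}e^{-2c|x|^2/t}\,dt\Big)^{1/3}=\lambda^{n/2-1/3}k_1(\sqrt\lambda\,x).
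$$
Since $3t+c|x|^2/t\ge2\sqrt{3c}\,|x|$, we have $k_1(x)\le C|x|^{2/3-n}e^{-c'|x|}$ with some $c'>0$. Thus $\int_{\R^n}k_\lambda\,dx=C\lambda^{-1/3}$. It remains to take expectations in (\ref{conv}).
\end{proof}

\begin{lemma}\label{existence}
There is a field $u$ which is almost surely a strong solution of (\ref{system}). For every path it has the form $u_i=S(d_it)\varphi_i+\G_{d_i}f_i$ with $|f_i|\le M$.
\end{lemma}

\begin{proof}
Every function of this form satisfies
\begin{equation}\label{holder}
|v(x,t)-v(x,s)|\le K|t-s|^{3/4}
\end{equation}
with a nonrandom $K$. This follows from Fact~\ref{linear} if $d_i>0$ and is obvious if $d_i=0$. Let $\mathcal X$ be the set of $\R^m$-valued fields with $v(\cdot,0)=\varphi$ that satisfy (\ref{holder}). Define $\Phi:\mathcal X\to\mathcal X$ by
$$
(\Phi v)_i=S(d_it)\varphi_i+\G_{d_i}F_i\big(v,h[\psi(v)+g]\big).
$$

Let $v,\tilde v\in\mathcal X$. For each $x$ the inputs
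$$
y_1=\min\{\psi(v),\psi(\tilde v)\}+g,\qquad y_2=\max\{\psi(v),\psi(\tilde v)\}+g
$$
are $LK$-admissible, and $y_2-y_1\le L|v-\tilde v|$. By (\ref{monotone}), the two source terms differ by at most $L|v-\tilde v|+L(h[y_2]-h[y_1])$. Lemmas~\ref{lipschitz} and \ref{potential} give
$$
[\Phi v-\Phi\tilde v]_\lambda\le C\lambda^{-1/3}[v-\tilde v]_\lambda .
$$
We fix $\lambda$ so large that $C\lambda^{-1/3}\le1/2$.

Put $v^0=\varphi$ and $v^{k+1}=\Phi v^k$, and let $v=\limsup_kv^k$ componentwise. Then $v\in\mathcal X$ and
$$
[v-v^k]_\lambda\le\sum_{j\ge k}[v^{j+1}-v^j]_\lambda\to0 .
$$
Hence $[\Phi v-v]_\lambda=0$. Set $u=\Phi v$. By Fubini's theorem, almost surely $u(x,\cdot)=v(x,\cdot)$ for a.e.\ $x$. For such paths $\Phi u=\Phi v=u$ for a.e.\ $x$, and the diffusing components of $\Phi u$ and $u$ agree everywhere. So $u$ is a strong solution.
\end{proof}

Lemma~\ref{lipschitz} cannot be applied directly to a competing solution, which may depend on the future of $g$. Instead, we enclose all competitors at once between adapted barriers.

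\begin{lemma}\label{uniqueness}
The solution from Lemma~\ref{existence} satisfies (\ref{stability}) with $\E Z_\eta\le C\eta$. Almost surely it is the only weak solution.
\end{lemma}

\begin{proof}
Put $y=\psi(u)+g$. Starting from $R_0=\eta+2MT$, we define the fields
\begin{align*}
W_k&=h[y+LR_k+2\eta]-h[y-LR_k-2\eta],\\
f_k&=\min\{2M,\ L(R_k+W_k)\},\\
R_{k+1}&=\eta+\sum_{i=1}^m\G_{d_i}f_k .
\end{align*}

Fix a path for which $u$ is a strong solution, and let $(v,w)$ be any $\eta$-solution. We claim that for all $k$
\begin{equation}\label{barrier}
|v-u|\le R_k\ \text{ for a.e. $x$ and all $t$},\qquad|w-h[y]|\le W_k\ \text{ a.e. in }Q.
\end{equation}
The first inequality holds for $k=0$ by (\ref{mild}). Suppose that it holds for some $k$. By (\ref{monotone}) and (\ref{inclusion}) with $\varepsilon=2\eta$, both $w$ and $h[y]$ lie between the two outputs that define $W_k$. This gives the second inequality. It follows that $|F(v,w)-F(u,h[y])|\le f_k$ a.e. Since the operators $\G_{d_i}$ are positive, (\ref{mild}) yields $|v-u|\le R_{k+1}$. The claim is proved.

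We have $0\le f_k\le2M$, so the fields $R_k$ satisfy (\ref{holder}) with a constant independent of $k$ and $\eta$. For each $x$, Lemma~\ref{lipschitz} therefore applies to the inputs $y\pm(LR_k+2\eta)$ and gives
\begin{equation}\label{Wk}
\E\big\|e^{-\lambda t}W_k(x,\cdot)\big\|_{3/2}\le C\big([R_k]_\lambda+\eta\big).
\end{equation}
By Lemma~\ref{potential},
$$
[R_{k+1}]_\lambda\le\eta+C\lambda^{-1/3}\big([R_k]_\lambda+\eta\big)\le2\eta+\tfrac12[R_k]_\lambda ,
$$
provided $\lambda$ is fixed large enough, independently of $k$ and $\eta$. Hence $[R_k]_\lambda\le5\eta$ for some $k$. With this $k$ we put
$$
Z_\eta=\int_\U\sup_{t\le T}R_k\,dx+\|W_k\|_{1,Q}.
$$
Now (\ref{barrier}) gives (\ref{stability}), and (\ref{Wk}) gives $\E Z_\eta\le Ce^{\lambda T}\eta$.

Finally, a weak solution is a $1/j$-solution for every $j\in\mathbb N$, and $\inf_jZ_{1/j}=0$ almost surely. This proves uniqueness.
\end{proof}

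\begin{remark}
In (\ref{main}) take $g=\sigma_kb$, where $b$ is a standard Brownian motion and $\sigma_k\to0$. For almost every $b$, Fact~\ref{linear} provides a subsequence along which the solutions converge uniformly and the outputs converge weakly. By (\ref{monotone}), the limit is a weak solution of the classical problem. We do not know whether this limit is unique in general.
\end{remark}

\section{Size of $\Gamma$ and of the Set of Switching Moments}

In Sections~5--7, $u$ is the solution of (\ref{main}) from Lemma~\ref{existence}, and $y=u+g$. By Fact~\ref{linear} there is a nonrandom $K$ such that (\ref{holder}) and $|Du|\le K$ hold in $\overline Q$. For each $\kappa\in\,]0,1[$ there is also a nonrandom $K_\kappa$ such that
\begin{equation}\label{kappa}
\begin{aligned}
|u(x,t)-u(x,s)|&\le K_\kappa|t-s|^{(1+\kappa)/2},\\
|Du(x,t)-Du(x',s)|&\le K_\kappa\big(|x-x'|^\kappa+|t-s|^{\kappa/2}\big).
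\end{aligned}
\end{equation}

\begin{lemma}\label{measure}
There is a random variable $Z$ with $\E Z\le C$ such that
$$
\mathcal H^n\big(\Gamma\cap(\V\times\,]0,T[)\big)\le Z.
$$
\end{lemma}

\begin{proof}
Let $\V_r=\{x:B_r(x)\subset\V\}$. For $x\in\V_r$ put $h^\pm=h[y(x,\cdot)\pm Kr]$. Since $h_0$ is constant in $B_r(x)$, (\ref{monotone}) gives
\begin{equation}\label{squeeze}
h^-\le h(x',\cdot)\le h^+\quad\text{for all }x'\in B_r(x).
\end{equation}
Let $N^\pm$ be the numbers of jumps of $h^\pm$, and put
$$
X_r(x)=\operatorname{meas}\{t:h^-(t)\ne h^+(t)\}+2r(N^++N^-).
$$
By Lemma~\ref{arrivals} and Lemma~\ref{lipschitz} with $\lambda=0$, we have $\E X_r(x)\le Cr$.

Suppose that the distance from $(x,t)$ to $\Gamma$ is less than $r$. Then $h$ is not constant on $B_r(x)\times\,]t-r,t+r[$. By (\ref{squeeze}), either $h^-(t)\ne h^+(t)$, or one of $h^\pm$ jumps within distance $r$ of $t$. The set of such $t$ has measure at most $X_r(x)$.

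Let $E$ be a compact subset of $\Gamma\cap(\V\times\,]0,T[)$. For small $r$ its $r$-neighborhood has volume at most $\int_{\V_r}X_r\,dx$. Hence a maximal $2r$-separated subset of $E$ has at most $Cr^{-n-1}\int_{\V_r}X_r\,dx$ points. The balls of radius $2r$ about these points cover $E$, so
$$
\mathcal H^n(E)\le Z:=C\liminf_{k\to\infty}\,k\int_{\V_{1/k}}X_{1/k}\,dx .
$$
By Fatou's lemma, $\E Z\le C$. Exhausting $\Gamma\cap(\V\times\,]0,T[)$ by compact sets completes the proof.
\end{proof}

We call a moment $t\in\,]0,T[$ \emph{exceptional} if, for one of the two signs and some $\delta\in\,]0,t[$,
\begin{equation}\label{exceptional}
\pm\big(g(t-s)-g(t)\big)\le Ks^{3/4}\quad\text{for all }s\in[0,\delta].
\end{equation}

\begin{lemma}\label{moments}
Almost surely the set of exceptional moments has dimension at most $1/2$ and contains no rational number. If $t\in\,]0,T[$ is not exceptional, then $t\notin\mathcal S$ and $\alpha<y(\cdot,t)<\beta$ on $\Gamma(t)$.
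\end{lemma}

\begin{proof}
It suffices to consider the plus sign and a fixed rational $\delta$. Let $J=[t',t'+r]$ with $r\le\min\{\delta/2,1\}$. If $J$ contains a moment satisfying (\ref{exceptional}), then $t'\ge\delta/2$ and
$$
g(t'-s)-g(t')\le\big(\operatorname{osc}_Jg+Kr^{3/4}\big)+Ks^{3/4}\quad\text{for all }s\in[0,\delta/2].
$$
The left-hand side is a Brownian motion in $s$, independent of $\operatorname{osc}_Jg$. By Fact~\ref{survival} this event has probability at most $C(\delta)\sqrt r$. So a fixed moment is almost surely not exceptional, and Fact~\ref{first-moment} gives the dimension bound.

Now let $t$ be a moment that is not exceptional, and let $x\in\overline\U$. By (\ref{holder}), the function $y(x,\cdot)-y(x,t)$ takes both signs in every left neighborhood of $t$. If $y(x,t)\ge\beta$, we can therefore find $s<t$ such that $y(x,s)>\beta$ and $y(x,\cdot)>\alpha$ on $[s,t]$. By continuity of $y$, we get $h=1$ near $(x,t)$. In the same way, $h=-1$ near $(x,t)$ if $y(x,t)\le\alpha$. This proves the assertion about $\Gamma(t)$. If $\alpha<y(x,t)<\beta$, then there is no switching near $(x,t)$ either. Since $\overline\U$ is compact, $t\notin\mathcal S$.
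\end{proof}

\section{Estimates of the Singular Set}

We first show that events which are rare for Brownian motion are almost as rare for the input $y(x,\cdot)$ at a fixed point. Let $\mathcal E_\Lambda$ be the event that $|g(t)-g(s)|\le\Lambda|t-s|^{1/3}$ on $[0,T]$. The union of the events $\mathcal E_\Lambda$, $\Lambda\in\mathbb N$, has probability one.

\begin{lemma}\label{girsanov}
For every $x\in\U$, every Borel set $A\subset C[0,T]$ and every $\gamma\in\,]0,1[$,
$$
\PP\big(\mathcal E_\Lambda\cap\{y(x,\cdot)\in A\}\big)\le C(\Lambda,\gamma)\,\PP\big(\varphi(x)+g\in A\big)^\gamma .
$$
\end{lemma}

\begin{proof}
Between two jumps of a relay its input changes by $\beta-\alpha$. Hence on $\mathcal E_\Lambda$ each function $h(\xi,\cdot)$ is a sum of at most $N(\Lambda)$ terms $c_j\mathbf 1_{[t_j,T]}$ with $|c_j|\le2$. Put $z(t)=u(x,t)$. Almost surely,
$$
z(t)=S(t)\varphi(x)-\int_\U\Psi_\xi(t)\,d\xi,\qquad\Psi_\xi(t)=\int_0^tG(x,\xi,t-s)h(\xi,s)\,ds .
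$$
For $\xi\ne x$ we have $\Psi_\xi'(t)=\sum_{t_j<t}c_jG(x,\xi,t-t_j)$. The Gaussian bound implies $G^2\le Ct^{-1/2}|x-\xi|^{1-2n}$. Therefore
$$
\|\Psi_\xi'\|_2\le CN(\Lambda)|x-\xi|^{1/2-n},
$$
and the right-hand side is integrable in $\xi$. In addition, $\partial_tS(t)\varphi=S(t)\Delta\varphi$ is bounded. By Minkowski's inequality, $z$ is absolutely continuous and $\|z'\|_2^2\le C_\Lambda$ on $\mathcal E_\Lambda$, where $C_\Lambda$ does not depend on $x$.

Define the stopping time $\rho=T\wedge\inf\{t:\int_0^t(z')^2ds>C_\Lambda\}$ and the density
$$
X=\exp\Big(-\frac1{\sigma^2}\int_0^\rho z'\,dg-\frac1{2\sigma^2}\int_0^\rho(z')^2\,ds\Big).
$$
Since $\int_0^\rho(z')^2ds\le C_\Lambda$, all negative moments of $X$ are bounded uniformly in $x$, and Girsanov's theorem applies. Under the measure $X\,d\PP$ the process $\hat y(t)=z(t\wedge\rho)+g(t)$ has the law that $\varphi(x)+g$ has under $\PP$. By H\"older's inequality,
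$$
\PP(\hat y\in A)\le\big(\E[X\mathbf 1_{\{\hat y\in A\}}]\big)^\gamma\big(\E X^{-\gamma/(1-\gamma)}\big)^{1-\gamma}\le C(\Lambda,\gamma)\,\PP\big(\varphi(x)+g\in A\big)^\gamma .
$$
On $\mathcal E_\Lambda$ we have $\rho=T$ and $\hat y=y(x,\cdot)$, which finishes the proof.
\end{proof}

We say that $x\in\U$ \emph{grazes} at a moment $s\in\,]0,T[$ if $y(x,\cdot)$ has at $s$ a local maximum equal to $\beta$ or a local minimum equal to $\alpha$. For a closed interval $I$ we put $m_I(x)=\max_Iy(x,\cdot)$. Consider three subsets of $\U$:
\begin{itemize}
\item $\Sigma_1$ consists of the points that graze at two different moments.
\item $\Sigma_2$ consists of the points $x$ that graze at a moment $s$ with $Du(x,s)=0$.
\item $\Sigma_3$ consists of the points $x$ with the following property: for some rational interval $I$ we have $m_I(x)=\beta$, but there is no $s\in I$ such that $m_I=y(\cdot,s)$ in a neighborhood of $x$. We also include the points with the symmetric property for minima and the threshold $\alpha$.
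\end{itemize}

\begin{lemma}\label{singular}
Almost surely the set $\Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3$ has dimension at most $n-2$ if $n\ge2$, and is empty if $n=1$.
\end{lemma}

\begin{proof}
We split $\Sigma$ into countably many pieces. By Fact~\ref{first-moment}, it suffices to prove the following for each piece, each $\Lambda$ and each $\omega<2$: the event that $\mathcal E_\Lambda$ occurs and the piece meets a given ball $B_r(x^0)\subset\U$, $r\le1$, is contained in an event of probability at most $Cr^\omega$. The constant may depend on the piece, on $\Lambda$ and on $\omega$.

\medskip\noindent$\boxed{1.}$
A point of $\Sigma_1$ determines rational intervals $I_k=[a_k,b_k]$, $k=1,2$, with $b_1<a_2$, on each of which the maximum of the input equals $\beta$ or its minimum equals $\alpha$. We fix the intervals and the types of the two extrema. If such a point lies in $B_r(x^0)$, then the corresponding extrema of $y(x^0,\cdot)$ lie within $Kr$ of the thresholds.

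Consider the same event for $\varphi(x^0)+g$, and condition on the increments of $g$ inside $I_1$ and inside $I_2$. The first requirement confines $g(a_1)$ to an interval of length $2Kr$. Given also $g(a_1)$, the second one confines $g(a_2)-g(b_1)$ to such an interval. So the probability is at most $Cr^2$, and Lemma~\ref{girsanov} gives the bound $Cr^{2\gamma}$ for every $\gamma<1$.

\medskip\noindent$\boxed{2.}$
For $\Sigma_2$ it suffices, by symmetry, to consider the threshold $\beta$. We fix rationals $0<a<b<b'<T$ and consider the points $x$ such that $y(x,\cdot)\le\beta$ on $[a,b']$, while $y(x,s)=\beta$ and $Du(x,s)=0$ for some $s\in[a,b]$. Define the stopping time
$$
\tau=\inf\big\{t\in[a,b]:\ |Du(x^0,t)|\le K_\kappa r^\kappa,\ \ |y(x^0,t)-\beta|\le K_\kappa r^{1+\kappa}\big\}.
$$
Suppose that such a point $x$ lies in $B_r(x^0)$. By (\ref{kappa}), $\tau\le s$ and $|Du(\cdot,\tau)|\le2K_\kappa r^\kappa$ in $B_r(x^0)$. Hence $y(x,\tau)\ge\beta-3K_\kappa r^{1+\kappa}$. Since $y(x,\cdot)\le\beta$ on $[\tau,b']$, we get
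$$
g(\tau+t)-g(\tau)\le3K_\kappa r^{1+\kappa}+Kt^{3/4}\quad\text{for all }t\in[0,b'-b].
$$
This condition no longer involves $x$. By the strong Markov property and Fact~\ref{survival}, its probability is at most $Cr^{1+\kappa}$. Here $\kappa<1$ is arbitrary.

\medskip\noindent$\boxed{3.}$
For $\Sigma_3$ we fix $I=[a,b]$ and again consider the threshold $\beta$. Suppose that a point of this piece lies in $B_r(x^0)$. Then
\begin{equation}\label{near}
|m_I(x^0)-\beta|\le Kr .
\end{equation}
Let $s^*$ be a point of maximum of $y(x^0,\cdot)$ on $I$. By the definition of $\Sigma_3$, there are $x'\in B_r(x^0)$ and $s\in I$ with $y(x',s)>y(x',s^*)$. Put $\delta=|s-s^*|>0$ and let $0<\theta<\kappa<1$. Since $g$ does not depend on $x$, estimates (\ref{kappa}) give
\begin{equation}\label{tie}
\begin{aligned}
y(x^0,s^*)-y(x^0,s)&\le\big[u(x^0,s^*)-u(x^0,s)\big]-\big[u(x',s^*)-u(x',s)\big]\\
&\le2K_\kappa\min\big\{r\delta^{\kappa/2},\ \delta^{(1+\kappa)/2}\big\}\le2K_\kappa r^\theta\delta^\mu,
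\end{aligned}
\end{equation}
where $\mu=(1+\kappa-\theta)/2>1/2$.

Now replace $y(x^0,\cdot)$ by $\varphi(x^0)+g$. The existence of a point of maximum $s^*$ and of a moment $s\ne s^*$ with $g(s^*)-g(s)\le2K_\kappa r^\theta|s-s^*|^\mu$ depends only on the increments of $g$ inside $I$. By Fact~\ref{argmax} it has probability at most $Cr^\theta$. Given these increments, (\ref{near}) confines $g(a)$ to an interval of length $2Kr$. The two conditions together thus have probability at most $Cr^{1+\theta}$. Lemma~\ref{girsanov} gives the bound $Cr^{\gamma(1+\theta)}$ for the event described by (\ref{near}) and (\ref{tie}). Both $\gamma$ and $\theta$ can be taken arbitrarily close to $1$.
\end{proof}

\section{Regularity across $\Gamma_v$}

\begin{lemma}\label{structure}
Almost surely, $\Sing(t)\subset\Sigma$ for all $t\in\,]0,T[\,\setminus\mathcal S$. In particular, statement (c) of Theorem~\ref{thm-fb} holds.
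\end{lemma}

\begin{proof}
For $t\notin\mathcal S$ the function $h(\cdot,t)$ does not change when $t$ is slightly decreased. So we may assume that $t$ is rational and, by Lemma~\ref{moments}, not exceptional. We also apply Fact~\ref{survival} with $\varepsilon=0$ to $g$ and $-g$. It shows that almost surely, for all $x$,
\begin{equation}\label{start}
y(x,\cdot)-y(x,0)\ \text{ takes both signs in every right neighborhood of }0.
\end{equation}

Let $x\in(\Gamma(t)\cap\V)\setminus\Sigma$. We have to show that $x$ is regular. By Lemma~\ref{moments}, $\alpha<y(x,t)<\beta$. Consider the set
$$
E=\{s\in[0,t]:y(x,s)\notin[\alpha,\beta]\}.
$$
If $E\ne\emptyset$, put $s_0=\sup E$. Then $s_0<t$, and $y(x,s_0)$ equals a threshold, which by symmetry we take to be $\alpha$. Choose $s_1\in E$ so close to $s_0$ that $y(x,s_1)<\alpha$ and $y(x,\cdot)<\beta$ on $[s_1,s_0]$. If $E=\emptyset$, put $s_0=s_1=0$. In this case $\alpha<y(x,0)<\beta$ by (\ref{start}), and by symmetry we take $h_0=-1$ near $x$. In both cases
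\begin{gather*}
h(\cdot,s_1)=-1\ \text{ near }x,\qquad y(x,\cdot)<\beta\ \text{ on }[s_1,s_0],\\
\alpha\le y(x,\cdot)\le\beta\ \text{ on }[s_0,t].
\end{gather*}

If $y(x,\cdot)<\beta$ on all of $[s_1,t]$, then $h(\cdot,t)=-1$ near $x$, which contradicts $x\in\Gamma(t)$. Hence $y(x,s^*)=\beta$ for some $s^*\in\,]s_0,t[$. The point $x$ grazes at every moment of $]s_0,t[$ at which its input equals a threshold. Since $x\notin\Sigma_1$, we conclude that
\begin{equation}\label{single}
\alpha<y(x,s)<\beta\quad\text{for all }s\in\,]s_0,t],\ s\ne s^*.
\end{equation}

Choose a rational interval $I=[a,b]$ with $s_0<a<s^*<b<t$. For $x'$ near $x$ we have $y(x',\cdot)<\beta$ on $[s_1,a]\cup[b,t]$ and $y(x',\cdot)>\alpha$ on $[a,t]$. Therefore
$$
h(x',t)=1\quad\Longleftrightarrow\quad m_I(x')\ge\beta .
$$
Since $m_I(x)=\beta$ and $x\notin\Sigma_3$, there is $s\in I$ such that $m_I=y(\cdot,s)$ near $x$. By (\ref{single}), $s=s^*$. Finally, $Du(x,s^*)\ne0$ because $x\notin\Sigma_2$. Thus $x$ is regular. Statement (c) now follows from Lemma~\ref{singular}.
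\end{proof}

\begin{lemma}\label{optimal}
Let $t\in\,]0,T[\,\setminus\mathcal S$ and $x\in\V\setminus\Sing(t)$. Then $\partial_tu$ and $D^2u$ are bounded near $(x,t)$.
\end{lemma}

\begin{proof}
Near $(x,t)$ the function $h$ does not depend on time. If $x\notin\Gamma(t)$, it is constant there, and $u$ is smooth. Otherwise $x$ is regular. Then near $(x,t)$ we have $h=2\cdot\mathbf 1_{\mathcal D}-1$ a.e., where $\mathcal D\subset\R^n$ is a bounded $C^{1,\kappa}$-domain. Let $P$ be the potential of $\mathcal D$ from Fact~\ref{newton}. The function
$$
u(x',t')-2P(x')+\frac{|x'|^2}{2n}
$$
is caloric near $(x,t)$, and hence smooth. Since $D^2P$ is bounded, the assertion follows.
\end{proof}

\begin{remark}\label{sharp}
For $n\ge2$ there are data for which the dimension $n-2$ is attained with positive probability. Let $\U$ be a ball. Let $\varphi_0$ be a sum of two Neumann eigenfunctions with different eigenvalues whose gradients are linearly independent at some point $x^*\in\U$, normalized so that $|\varphi_0|<1$. Put $v=S(t)\varphi_0$ and fix $0<s_1<s_2<T/2$. Then the vectors $p_k=Dv(x^*,s_k)$ are linearly independent. Choose a continuous $g_0$ with $g_0(0)=0$ such that $v(x^*,\cdot)+g_0$ equals $1$ at $s_1$ and $s_2$ and lies in $]-1,1[$ elsewhere.

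Take $\varphi=A\varphi_0$, $\beta=-\alpha=A$ and $h_0=-1$. By Fact~\ref{linear}, the function $u/A-v$ and its gradient are $O(1/A)$. We fix short disjoint intervals $I_k$ around $s_k$, then a small ball $B$ centered at $x^*$, and then a large $A$. With positive probability $g/A$ is as close to $g_0$ as we wish. On this event, for all $t>T/2$,
$$
\{h(\cdot,t)=-1\}\cap B=\{m_{I_1}<\beta\}\cap\{m_{I_2}<\beta\}\cap B .
$$
The functions $m_{I_k}/A-p_k\cdot x$ have small Lipschitz constants in $B$, and the values $m_{I_k}(x^*)/A$ are close to $1$. By the Lipschitz inverse function theorem, $\{m_{I_1}=m_{I_2}=\beta\}\cap B$ is a nonempty Lipschitz manifold of dimension $n-2$. At its points the set $\{h(\cdot,t)=-1\}$ has positive lower density and upper density less than $1/2$. So these points are singular.
\end{remark}

\section{Appendix}

We collect here the auxiliary statements used above. We include proofs of the probabilistic ones in the form in which we need them.

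\begin{fact}\label{linear}
On bounded time intervals the Neumann heat kernel satisfies
$$
0\le G(x,\xi,t)\le Ct^{-n/2}e^{-c|x-\xi|^2/t},\qquad\int_\U G(x,\xi,t)\,d\xi=1 .
$$
Let $d>0$, $f\in L^\infty(Q)$, $\varphi\in C^2(\overline\U)$ and $\partial_\nu\varphi=0$. Then, for every finite $q>n+2$, the function $u=S(dt)\varphi+\G_df$ is the unique solution in $W^{2,1}_q(Q)$ of the Neumann problem for $\partial_tu-d\Delta u=f$ with initial value $\varphi$. For each $\kappa\in\,]0,1[$ it satisfies $|Du|\le K_\kappa$ and (\ref{kappa}) in $\overline Q$, with
$$
K_\kappa=C(\kappa,d,\U,T)\big(\|\varphi\|_{C^2(\overline\U)}+\|f\|_{\infty,Q}\big).
$$
\end{fact}

\begin{proof}
For the kernel see Section~3.2 of \cite{Dav89}. The rest follows from the $L^q$-theory and the embedding theorem; see \S9 of Chapter~IV and Lemma~3.3 of Chapter~II in \cite{LSU67}.
\end{proof}

The next statement is a classical estimate for moving boundaries; compare \cite{Uc80}. Its proof by optional stopping and positive correlation follows an argument used for random walks, for instance in \cite{DSW18}.

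\begin{fact}\label{survival}
For all $\varepsilon\ge0$ and $t\in\,]0,T]$,
$$
\PP\big(g(s)\le\varepsilon+Ks^{3/4}\ \text{ for all }s\in[0,t]\big)\le C(K)\,\frac{\varepsilon}{\sqrt t}\,.
$$
\end{fact}

\begin{proof}
Put $Y(s)=\varepsilon+Ks^{3/4}-g(s)$ and $\tau=\inf\{s:Y(s)<0\}$. The probability in question is $p(t)=\PP(\tau\ge t)$. By optional stopping,
$$
\E\big[Y(t)_+\mathbf 1_{\{\tau\ge t\}}\big]=\E Y(t\wedge\tau)=\varepsilon+\frac{3K}4\int_0^ts^{-1/4}p(s)\,ds .
$$
Both factors on the left are nonincreasing functions of the path $g$. Harris's inequality \cite{Ha60} states that two nonincreasing functions of independent random variables are nonnegatively correlated. We apply it to the increments of $g$ on a dyadic grid in $[0,t]$, with $\{\tau\ge t\}$ replaced by the event that $Y\ge0$ on the grid. Refining the grid, we obtain
$$
\E\big[Y(t)_+\mathbf 1_{\{\tau\ge t\}}\big]\ge p(t)\,\E Y(t)_+\ge\sigma\sqrt{t/2\pi}\;p(t)=:\phi(t).
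$$
Thus $\phi(t)\le\varepsilon+CK\int_0^ts^{-3/4}\phi(s)\,ds$. Gronwall's lemma gives $\phi\le C(K)\varepsilon$.
\end{proof}

The following estimate says that the location of a Brownian maximum is unlikely to move under a small perturbation of class $C^\mu$, $\mu>1/2$. For linear perturbations of Brownian motion with a parabolic drift this phenomenon is known from \cite{Gr89}.

\begin{fact}\label{argmax}
Let $I\subset[0,T]$ be a closed interval, $\mu>1/2$ and $\varepsilon>0$. The probability that there are two different points $s^*,s\in I$ with
$$
g(s^*)=\max_Ig,\qquad g(s^*)-g(s)\le\varepsilon|s-s^*|^\mu
$$
is at most $C(I,\mu)\,\varepsilon$.
\end{fact}

\begin{proof}
By translation and scaling we may take $I=[0,1]$ and $\sigma=1$. We may also assume that $\varepsilon\le1$. Given $s^*$ and $s$, choose $\delta=2^{-k}$, $k\ge2$, with $3\delta<|s-s^*|\le6\delta$. Put $J_i=[(i-1)\delta,i\delta]$ and $\varepsilon_k=\varepsilon(6\delta)^\mu\le C\sqrt\delta$. The two points lie in intervals $J_i$ and $J_j$ with $3\le j-i\le7$, and the following three events occur:
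\begin{gather*}
\max_{[0,i\delta]}g\le\max_{J_i}g+\varepsilon_k,\qquad\max_{[(j-1)\delta,1]}g\le\max_{J_j}g+\varepsilon_k,\\
\big|\max_{J_i}g-\max_{J_j}g\big|\le\varepsilon_k .
\end{gather*}

The second event implies
$$
\max_{[j\delta,1]}g-g(j\delta)\le\max_{J_j}g-g(j\delta)+\varepsilon_k .
$$
The two sides are independent. The left one has the law of $|g(1-j\delta)|$, and the right one has mean at most $C\sqrt\delta$. Hence the second event has probability at most $C(2^k-j+1)^{-1/2}$. By time reversal, the first event has probability at most $Ci^{-1/2}$.

These two events depend on the increments of $g$ inside $[0,i\delta]$ and inside $[(j-1)\delta,1]$, respectively, so they are independent. Given all these increments, the third event confines $g((j-1)\delta)-g(i\delta)$ to an interval of length $2\varepsilon_k$. This Gaussian variable has variance at least $\delta$, so the conditional probability is at most $\varepsilon_k/\sqrt\delta$.

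The sum of $i^{-1/2}(2^k-j+1)^{-1/2}$ over all admissible pairs $(i,j)$ is bounded uniformly in $k$. The total probability is therefore at most $C\varepsilon\sum_k2^{-k(\mu-1/2)}\le C\varepsilon$.
\end{proof}

\begin{fact}\label{first-moment}
Let $\Sigma$ be a random subset of an open set $\mathcal D\subset\R^k$. Suppose that for all balls $B_r(x)\subset\mathcal D$ with $r\le r_0$ the event $\{\Sigma\cap B_r(x)\ne\emptyset\}$ is contained in an event of probability at most $Cr^\omega$. Then almost surely $\dim\Sigma\le k-\omega$ if $\omega\le k$, and $\Sigma=\emptyset$ if $\omega>k$.
\end{fact}

\begin{proof}
For large $j$, cover a compact subset of $\mathcal D$ by at most $C2^{jk}$ balls of radius $2^{-j}$ contained in $\mathcal D$. The number of these balls that meet $\Sigma$ is bounded by an integer-valued random variable $N_j$ with $\E N_j\le C2^{j(k-\omega)}$. For $s>k-\omega$ the series $\sum_j2^{-js}N_j$ has finite mean, so $2^{-js}N_j\to0$ almost surely. This gives the dimension bound. If $\omega>k$, we take $s=0$ and find that $N_j=0$ for large $j$.
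\end{proof}

\begin{fact}\label{newton}
Let $\mathcal D\subset\R^n$ be a bounded domain of class $C^{1,\kappa}$, $0<\kappa<1$, and let $P$ be its Newtonian potential, normalized by $\Delta P=\mathbf 1_{\mathcal D}$. Then $D^2P\in L^\infty(\R^n)$.
\end{fact}

\begin{proof}
For $n=1$ this is obvious. For $n\ge2$ the second derivatives of $P$ are, up to multiples of $\mathbf 1_{\mathcal D}$, singular integrals of $\mathbf 1_{\mathcal D}$ with smooth even homogeneous kernels. They are bounded by the Main Lemma of \cite{MOV09}.
\end{proof}

\end{document}
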